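# A Short Soundness Proof for a Quantum Circuit Description Language with Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the soundness theorem of Lee, Perrelle, Valiron and Xu for Proto-Quipper-L, a circuit-description language with dynamic lifting. We observe that, on generalized elements, their branching monad is the list monad on sets. A typing derivation then denotes a function from environments to lists. Soundness follows from a lemma on values, a lemma on substitution, and one induction on reduction. The proof rewrites no diagram, and it works over any symmetric monoidal closed category with products in which the gates are interpreted.

## 1 Introduction

A quantum program usually runs on two machines. A co-processor holds the qubits, and a classical host tells it which gates to apply. In Quipper [5], the host may also read the outcome of a measurement and use it to choose the next gates. This is called *dynamic lifting*. A small example is the program that resets a qubit:

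$$\mathrm{reset}\ :=\ \mathbf{let}\ \langle b,x\rangle=\mathrm{meas}(x)\ \mathbf{in}\ \mathbf{if}\ b\ \mathbf{then}\ \mathsf X(x)\ \mathbf{else}\ x. \tag{1}$$

What it generates is a tree of gates, with one branch for each outcome.

Rios and Selinger [11] modelled circuit description without dynamic lifting, using families of objects of a monoidal category. Lee, Perrelle, Valiron and Xu [7] introduced Proto-Quipper-L, which accepts programs such as (1). They applied the families construction to a category of diagrams and equipped the result with a branching monad $F$. Their main theorem says that reduction preserves the interpretation in the Kleisli category of $F$. It is stated in [7] without a printed proof. Lee's thesis [6] gives a longer account of this work. Its text was not available to us, so we make no claim about which individual steps below also occur there.

Other treatments of dynamic lifting concern different languages. Fu, Kishida, Ross and Selinger [4] prove soundness for an enriched semantics in which lifting is forbidden inside boxed circuits. Colledan and Dal Lago [2] give a type-and-effect system with an operational semantics.

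Our goal is a proof of the theorem of [7] that can be checked in full in a few pages.

**Contributions.** The proof rests on one observation: a generalized element of $FA$ is a list of generalized elements of $A$ (Lemma 2). This has three consequences.

- The laws of a strong monad become identities between lists, so no diagram needs to be rewritten.
- Each typing rule is interpreted by a one-line formula, and the substitution lemma reduces to its variable case.
- All six evaluation contexts are handled by one calculation with concatenations.

We use neither compact closure nor commutativity of the monad. We also use none of the type-safety lemmas of [7]; subject reduction comes out of the proof. The theorem thus holds for every base category allowed by Rios and Selinger.

The ingredients are classical. Computing with generalized elements is the Yoneda lemma, and the call-by-value interpretation is Moggi's [8]. The treatment of evaluation contexts follows the theory of algebraic operations of Plotkin and Power [9], which Staton [12] applied to measurement. Our lists of morphisms resemble the outcome-indexed families in the quantum instrument monads of [3, 10].

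## 2 Syntax, Types and Operational Semantics

We recall the language of [7].

### 2.1 Quantum Channels

Let $w$ range over wires, $W$ over finite sets of wires, and $b$ over $\{\mathrm{tt},\mathrm{ff}\}$. Gates and channels are given by

$$G::=U(\vec w)\mid \mathrm{init}\ b\ w\mid \mathrm{free}\ w,\qquad Q::=\epsilon(W)\mid G\,Q\mid \mathrm{meas}\ w\ Q_1\ Q_2,$$

where $\vec w$ is a tuple of distinct wires whose length is the arity of the unitary $U$.

A channel is *valid with inputs* $\mathrm{in}(Q)$ if the following holds along every branch, starting with $\mathrm{in}(Q)$ as the set of live wires. Unitaries and measurements act on live wires and keep them live, init adds a wire that is not live, and free removes a live one. Each leaf $\ell$ is $\epsilon(W_\ell)$, where $W_\ell$ is the set of wires live there. Leaves are ordered from left to right.

If no wire of $W'$ occurs in $Q$, then $\mathrm{extend}(Q,W')$ is obtained by adding $W'$ to every leaf.

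### 2.2 Syntax of the Terms

Wires and variables are drawn from the same set of names. The grammar is

$$\begin{aligned}
c&::=*\mid\mathrm{tt}\mid\mathrm{ff}\mid\mathrm{box}_P\mid\mathrm{unbox}\\
M,N&::=x\mid c\mid\lambda x.M\mid MN\mid\langle M,N\rangle\mid(p,Q,m)\\
&\qquad\mid\mathbf{let}\ \langle x,y\rangle=M\ \mathbf{in}\ N\mid\mathbf{if}\ M\ \mathbf{then}\ N_{\rm tt}\ \mathbf{else}\ N_{\rm ff}\\
V&::=x\mid c\mid\lambda x.M\mid\langle V,V'\rangle\mid(p,Q,u)\mid\mathrm{unbox}\,V\\
p&::=x\mid *\mid\langle p,p'\rangle\qquad m::=M\mid[m,m']\qquad u::=V\mid[u,u'].
\end{aligned}$$

Here $V$ ranges over values, $p$ over patterns, $m$ over branching terms and $u$ over branching values. A *configuration* is a pair $(Q,m)$ of trees of the same shape, and $m_\ell$ is the term at the leaf $\ell$.

A *channel constant* $(p,Q,m)$ has $\mathrm{in}(Q)=\mathrm{FV}(p)$ and binds its wires. Bound names, including wires created by init, are renamed whenever this is needed to avoid a clash.

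### 2.3 Type System

Types and pattern types are

$$A,B::=I\mid\mathrm{bool}\mid\mathrm{qubit}\mid A\otimes B\mid A\multimap B\mid{!A}\mid\mathrm{QChan}(P,A),\qquad P::=I\mid\mathrm{qubit}\mid P\otimes P'.$$

A variable is *linear* if its type does not begin with $!$. We write $!\Delta$ for a context without linear variables, and we read a set $W$ of wires as a context of qubits. The types $A_c$ of the constants are $*:I$, $\ \mathrm{tt},\mathrm{ff}:\mathrm{bool}$, and

$$\mathrm{box}_P:{!(P\multimap A)}\multimap{!\mathrm{QChan}(P,A)},\qquad\mathrm{unbox}:\mathrm{QChan}(P,A)\multimap(P\multimap A).$$

We write $p\vDash P$ when $p$ has the shape of $P$ and repeats no variable. The typing rules are:

$$\frac{}{!\Delta,x:A\vdash x:A}\qquad\frac{}{!\Delta\vdash c:A_c}\qquad\frac{\Gamma\vdash M:{!A}}{\Gamma\vdash M:A}\,(\mathrm{der})\qquad\frac{!\Delta\vdash V:A}{!\Delta\vdash V:{!A}}\,(\mathrm{prom})$$

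$$\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\multimap B}\qquad\frac{!\Delta,\Gamma_1\vdash M:A\multimap B\quad !\Delta,\Gamma_2\vdash N:A}{!\Delta,\Gamma_1,\Gamma_2\vdash MN:B}$$

$$\frac{!\Delta,\Gamma_1\vdash M:A\quad !\Delta,\Gamma_2\vdash N:B}{!\Delta,\Gamma_1,\Gamma_2\vdash\langle M,N\rangle:A\otimes B}\qquad\frac{!\Delta,\Gamma_1\vdash M:B\otimes B'\quad !\Delta,\Gamma_2,x:B,y:B'\vdash N:A}{!\Delta,\Gamma_1,\Gamma_2\vdash\mathbf{let}\ \langle x,y\rangle=M\ \mathbf{in}\ N:A}$$

$$\frac{!\Delta,\Gamma_1\vdash M:\mathrm{bool}\quad !\Delta,\Gamma_2\vdash N_b:A\ \text{ for both }b}{!\Delta,\Gamma_1,\Gamma_2\vdash\mathbf{if}\ M\ \mathbf{then}\ N_{\rm tt}\ \mathbf{else}\ N_{\rm ff}:A}$$

$$\frac{Q\text{ valid}\quad !\Delta,W_\ell\vdash m_\ell:A\ \text{ for all }\ell}{!\Delta\vdash(Q,m):A}\qquad\frac{p\vDash P\quad !\Delta\vdash(Q,m):A}{!\Delta\vdash(p,Q,m):{!\mathrm{QChan}(P,A)}}\,(\mathrm{chan})$$

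Apart from (der) and (prom), exactly one rule applies to a given term. We call it the *head rule* of the term. By induction on derivations, every free variable is declared and every linear variable occurs free.

### 2.4 Operational Semantics

Reduction [7, Appendix A.1] has five axioms:

$$\begin{array}{lrcl}
(\mathrm{a.1})&(\epsilon(W),(\lambda x.N)V)&\to&(\epsilon(W),N[V/x])\\
(\mathrm{a.2})&(\epsilon(W),\mathbf{let}\ \langle x,y\rangle=\langle V,V'\rangle\ \mathbf{in}\ N)&\to&(\epsilon(W),N[V/x,V'/y])\\
(\mathrm{a.3})&(\epsilon(W),\mathbf{if}\ b\ \mathbf{then}\ N_{\rm tt}\ \mathbf{else}\ N_{\rm ff})&\to&(\epsilon(W),N_b)\\
(\mathrm{b.1})&(\epsilon(\emptyset),\mathrm{box}_PV)&\to&(\epsilon(\emptyset),(p,\epsilon(\mathrm{FV}(p)),Vp))\\
(\mathrm{b.2})&(\epsilon(\mathrm{FV}(V)),(\mathrm{unbox}\,(p,Q,u))V)&\to&(\sigma Q,\sigma u).
\end{array}$$

In (b.1), $p\vDash P$ is fresh. In (b.2), $V$ has the shape of $p$ and $\sigma$ is the substitution with $\sigma p=V$. There are three kinds of congruence rules.

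- **(b.3)** If $(Q,m)\to(Q',m')$, then $(\epsilon(\emptyset),(p,Q,m))\to(\epsilon(\emptyset),(p,Q',m'))$.
- **(c)** Let $C$ be one of $[-]N$, $\ V[-]$, $\ \langle[-],N\rangle$, $\ \langle V,[-]\rangle$, $\ \mathbf{let}\ \langle x,y\rangle=[-]\ \mathbf{in}\ N$ and $\mathbf{if}\ [-]\ \mathbf{then}\ N_{\rm tt}\ \mathbf{else}\ N_{\rm ff}$. Put $W'=\mathrm{FV}(C)$. If $(\epsilon(\mathrm{FV}(M)),M)\to(Q,m)$ and no wire of $W'$ occurs in $Q$, then
$$(\epsilon(\mathrm{FV}(M)\cup W'),C[M])\to(\mathrm{extend}(Q,W'),C[m]),$$
where $C[m]$ has leaves $C[m_\ell]$.
- **(d)** If $(Q,m)\to(Q',m')$, then $(G\,Q,m)\to(G\,Q',m')$. A configuration $(\mathrm{meas}\ w\ Q_1\ Q_2,[m_1,m_2])$ reduces by reducing both $(Q_i,m_i)$, or just one of them when the other $m_i$ is a branching value.

By induction on these rules, a configuration that reduces has a leaf that is not a value.

## 3 Categorical Semantics

We first describe the model of [7] through its generalized elements (Sections 3.1–3.3). We then write out the interpretation and prove it sound (Section 3.4).

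### 3.1 The Base Category

Let $\mathbf D$ be a locally small symmetric monoidal closed category with small products. Fix an object $q$ and morphisms

- $q^{\otimes n}\to q^{\otimes n}$ for each $n$-ary unitary,
- $I\to q$ for each initialization, and $q\to I$ for free,
- $\beta_1,\beta_2:q\to q$ for the two branches of a measurement.

No equation between these morphisms is assumed.

The model of [7] is the case where $\mathbf D$ is the category of diagrams. There, diagrams are taken modulo equations that impose the compact closed structure and make $\boxplus$ a product. That structure is needed even to interpret the types, and it is all we use. Presheaves on a small symmetric monoidal category of circuits, with the Day tensor, give other examples [11].

We label tensor factors by names and, by coherence, omit associators, unitors and symmetries. Write $q^W$ for a tensor of copies of $q$ labelled by $W$. Each leaf $\ell$ of a valid channel $Q$ has a *path map*

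$$d_\ell:q^{\mathrm{in}(Q)}\to q^{W_\ell}.$$

It is the composite of the gates and of the maps $\beta_i$ met on the way to $\ell$, each tensored with the identity on the other wires.

### 3.2 Coproduct Completion

Let $\mathbf C$ be the coproduct completion of $\mathbf D$. Its objects are families $A=(A_i)_{i\in X}$. A morphism to $B=(B_j)_{j\in Y}$ is a function $\varphi:X\to Y$ together with maps $A_i\to B_{\varphi i}$. As in [11],

$$A\otimes B=(A_i\otimes B_j)_{(i,j)\in X\times Y},\qquad A\multimap B=\Big(\prod_{i\in X}(A_i\multimap B_{\varphi i})\Big)_{\varphi:X\to Y}.$$

An *element of $A$ at stage* $S\in\mathbf D$ is a member of

$$A(S)=\{(i,g)\mid i\in X,\ g:S\to A_i\}.$$

Its *restriction* along $h:S'\to S$ is $(i,g)\cdot h=(i,g\circ h)$. The elements $\gamma_i=(i,\mathrm{id})$ are called *generic*. A *natural map of stage $T$* from $A$ to $B$ is a family of functions $k:A(S)\to B(T\otimes S)$ such that

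$$k(a\cdot h)=k(a)\cdot(1\otimes h). \tag{2}$$

**Lemma 1.** *A natural map can be prescribed arbitrarily on generic elements, and is determined by these values. The morphisms $A\to B$ are the natural maps of stage $I$. The elements of $(A\multimap B)(T)$ are the natural maps of stage $T$, and $(f\cdot h)(a)=f(a)\cdot(h\otimes1)$.*

*Proof.* Every element is $\gamma_i\cdot h$ for unique $i$ and $h$. So the natural maps of stage $T$ correspond to

$$\prod_i\coprod_j\mathbf D(T\otimes A_i,B_j)\ \cong\ \coprod_{\varphi}\mathbf D\Big(T,\prod_i(A_i\multimap B_{\varphi i})\Big).$$

The left side is $\mathbf C(A,B)$ when $T=I$. The right side is $(A\multimap B)(T)$, and the bijection is natural in $T$. ∎

Elements $a\in A(S)$ and $a'\in B(T)$ have an evident tensor $a\otimes a'\in(A\otimes B)(S\otimes T)$. The generic elements of $A\otimes B$ are the tensors of generic elements. Hence an expression natural in each of $a$ and $a'$ is a natural map applied to $a\otimes a'$, and this map is unique.

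For a set $X$, let $\lceil X\rceil=(I)_{i\in X}$. We identify its generic elements, which have stage $I$, with the members of $X$. The exponential comonad of the linear/non-linear model [1, 11] is ${!A}=\lceil A(I)\rceil$. We write $!a$ for its generic element corresponding to $a\in A(I)$. The counit is the natural map with $\mathrm{der}(!a)=a$.

### 3.3 The Branching Monad

The object $FA$ is indexed by finite lists $[i_1,\dots,i_n]$ of indices of $A$, with components $A_{i_1}\times\dots\times A_{i_n}$. On morphisms, $F$ acts factor by factor.

**Lemma 2.** *The elements of $(FA)(S)$ are the finite lists of elements of $A(S)$. Restriction and the maps $Ff$ act entry by entry. Singletons, concatenation, and*

$$a\otimes[a_1,\dots,a_n]\mapsto[a\otimes a_1,\dots,a\otimes a_n]$$

*make $F$ a strong monad.*

*Proof.* A map from $S$ into a product is a tuple of maps from $S$, which gives the first two claims. The three operations commute with restriction, so they are morphisms by Lemma 1. Their naturality and the laws of a strong monad can be tested on elements, or on tensors of elements. There they are the usual identities for lists. ∎

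We write concatenation as $+$ and $\sum$, and identify $a$ with $[a]$. The Kleisli extension of a natural map $k$ is then $e\mapsto\sum_{a\in e}k(a)$. No sum below is ever reordered.

**Remark 3 (Lists or multisets).** In [7] the indices of $FA$ are called multisets, but are written and concatenated as lists. Our proof covers both readings.

Suppose that the indices are unordered and that $F$ is a functor. Take an object $S$ of $\mathbf D$. Let $s$ exchange the two indices of the family $(S,S)$, and let $r:(S,S)\to(S)$ merge them, both with identity components. At the multiset containing each index once, $Fs$ is the swap of $S\times S$ and $Fr$ is an isomorphism. Since $r\circ s=r$, the swap is the identity. The two projections therefore agree, and $\mathbf D$ is a preorder.

In a preorder, an element of $A(S)$ is just an index $i$ with $S\le A_i$, and an element of $(FA)(S)$ is a finite multiset of such indices. So Lemma 2, and everything after it, holds word for word with "multiset" in place of "list".

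### 3.4 Interpretation and Soundness

Types are interpreted as in [7]. The connectives $\otimes$ and $!$ are interpreted by themselves, and

$$[\![I]\!]=\lceil\{*\}\rceil,\quad[\![\mathrm{bool}]\!]=\lceil\{\mathrm{tt},\mathrm{ff}\}\rceil,\quad[\![\mathrm{qubit}]\!]=(q),\quad[\![A\multimap B]\!]=[\![A]\!]\multimap F[\![B]\!],$$

$$[\![\mathrm{QChan}(P,A)]\!]=\lceil\mathbf C([\![P]\!],F[\![A]\!])\rceil={![\![P\multimap A]\!]}.$$

The last identification is Lemma 1. The family $[\![P]\!]$ has a single index. For $p\vDash P$, we write $\gamma_p\in[\![P]\!](q^{\mathrm{FV}(p)})$ for its generic element, with the factors labelled as in $p$.

An *environment* $\rho$ for $\Gamma$ gives each variable an element of its type. This element must be generic if the variable is not linear. The stage of $\rho$ is the tensor of the stages of these elements. By Lemmas 1 and 2, a morphism $[\![\Gamma]\!]\to F[\![A]\!]$ amounts to giving, for each $\rho$, a list of elements of $[\![A]\!]$ at the stage of $\rho$, naturally in each linear variable.

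Derivations are interpreted by the clauses below. A subterm stands for its subderivation, and receives the part of $\rho$ declared in its context. *A wire not mentioned in an environment is given the generic element of $[\![\mathrm{qubit}]\!]$.*

$$\begin{aligned}
[\![x]\!]\rho&=\rho(x),\qquad[\![c]\!]\rho=c\ \text{ for }c=*,\mathrm{tt},\mathrm{ff}\\
[\![\mathrm{box}_P]\!]\rho&=(!f\mapsto{!!f}),\qquad[\![\mathrm{unbox}]\!]\rho=(!f\mapsto f)\\
[\![(\mathrm{der})\,M]\!]\rho&=\textstyle\sum_{a\in[\![M]\!]\rho}\mathrm{der}(a)\\
[\![(\mathrm{prom})\,V]\!]\rho&=\textstyle\sum_{a\in[\![V]\!]\rho}{!a}\\
[\![\lambda x.M]\!]\rho&=\big(a\mapsto[\![M]\!](\rho,x\mapsto a)\big)\\
[\![MN]\!]\rho&=\textstyle\sum_{f\in[\![M]\!]\rho}\sum_{a\in[\![N]\!]\rho}f(a)\\
[\![\langle M,N\rangle]\!]\rho&=\textstyle\sum_{a\in[\![M]\!]\rho}\sum_{a'\in[\![N]\!]\rho}a\otimes a'\\
[\![\mathbf{let}\ \langle x,y\rangle=M\ \mathbf{in}\ N]\!]\rho&=\textstyle\sum_{z\in[\![M]\!]\rho}k(z),\quad k(a\otimes a')=[\![N]\!](\rho,x\mapsto a,y\mapsto a')\\
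[\![\mathbf{if}\ M\ \mathbf{then}\ N_{\rm tt}\ \mathbf{else}\ N_{\rm ff}]\!]\rho&=\textstyle\sum_{z\in[\![M]\!]\rho}k(z),\quad k(b)=[\![N_b]\!]\rho\\
[\![(p,Q,m)]\!]\rho&={!!f},\quad f(\gamma_p)=[\![Q,m]\!]\rho
\end{aligned}$$

For configurations,

$$[\![Q,m]\!]\rho=\sum_\ell\big([\![m_\ell]\!]\rho\big)\cdot d_\ell. \tag{3}$$

The natural maps in these clauses are prescribed on generic elements, as Lemma 1 allows. Each clause is natural in the linear variables, because it applies natural operations and uses each such variable once (in the chosen branch, for a conditional). Consequently, the equations that define the maps for $\lambda$ and $\mathbf{let}$ hold for all $a,a'$ permitted in an environment.

This is the interpretation of [7], written on elements:

- For the ordinary typing rules, [7] refers to Moggi's interpretation and prints neither the clauses nor the structure maps of $F$. We have spelled them out. The sums are Kleisli extensions taken in evaluation order, and sharing $\rho$ between premises is the duplication of objects $\lceil X\rceil$.
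- The maps for box and unbox in [7, Appendix B.2] are the comultiplication and counit of $!$, once $\mathrm{QChan}$ is identified as above.
- A channel is interpreted there by precomposing at each gate, and by maps bif and merge at each measurement. On elements, bif duplicates its argument, and merge with the multiplication of $F$ concatenates the results of the two branches. A channel thus denotes the list of its path maps, tagged by their leaves. Following it with the leaf terms gives (3).

**Example 4.** In (1), the operation meas is $\mathrm{unbox}\,(x,\mathrm{meas}\ x\ \epsilon(\{x\})\ \epsilon(\{x\}),[\langle\mathrm{tt},x\rangle,\langle\mathrm{ff},x\rangle])$, and $\mathsf X$ is an unboxed gate. The term $\mathrm{meas}(x)$ denotes $[\mathrm{tt}\otimes(\gamma_x\cdot\beta_1),\ \mathrm{ff}\otimes(\gamma_x\cdot\beta_2)]$. The whole program denotes $[\gamma_x\cdot(\mathsf X\circ\beta_1),\ \gamma_x\cdot\beta_2]$.

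Call a derivation *normal* if no (prom) in it is immediately followed by (der). Since $\mathrm{der}(!a)=a$, deleting such a pair changes neither the judgment nor the interpretation. So every derivation can be replaced by a normal one. A normal derivation for a term ends with the head rule, then some derelictions, then some promotions.

**Lemma 5 (Values).** *Let $\nu$ be a normal derivation of $W\vdash V:A$.*

1. *If $A$ does not begin with $!$, then $\nu$ ends with the head rule of $V$, followed by one (der) if $V$ is a channel constant.*
2. *The list $[\![\nu]\!]$ has exactly one entry. If $A$ begins with $!$, then $W=\emptyset$ and this entry is generic.*

*Proof.* We use induction on $V$. The head rule produces a type beginning with $!$ only when it is (chan), and then there is exactly one leading $!$. This is clear from the rules except in two cases. A variable is a wire, so it has type qubit. In $\mathrm{unbox}\,V'$, the induction hypothesis shows that unbox is typed by its axiom, so the result has a type $P\multimap B$. This proves (1).

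The head rule yields a single entry; for pairs and for $\mathrm{unbox}\,V'$ this uses the induction hypothesis. The rules (der) and (prom) preserve the number of entries. If $A$ begins with $!$, the last rule is (prom) or (chan). Both exclude linear variables and return a generic element. ∎

**Lemma 6 (Substitution).** *Let $\pi$ derive $\Gamma,x:B\vdash M:A$. Let $\nu$ be a normal derivation of $W\vdash V:B$, with $W$ disjoint from $\Gamma,x$, and put $v=[\![\nu]\!]$. Then some derivation $\pi'$ of $\Gamma,W\vdash M[V/x]:A$ satisfies*

$$[\![\pi']\!]\rho=[\![\pi]\!](\rho,x\mapsto v)$$

*for every environment $\rho$ for $\Gamma$.*

*Proof.* By Lemma 5, $(\rho,x\mapsto v)$ is an environment. Throughout $\pi$, replace $x:B$ by $W$ in contexts and $x$ by $V$ in terms. Replace each axiom $!\Delta,x:B\vdash x:B$ by $\nu$, with $!\Delta$ added to all its contexts. These unused variables do not affect the interpretation of $\nu$.

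Every other rule instance remains correct. If $B$ begins with $!$, then $W=\emptyset$ and $x$ is simply deleted from contexts. Otherwise $x$ lies in no $!\Delta$, and $W$ goes exactly where $x$ went. Values remain values, as (prom) requires.

The equation holds at the replaced axioms by the definition of $v$, and at the other axioms because they ignore $x$. It passes from premises to conclusion in all remaining rules, since their clauses use the environment only by handing it to the premises. ∎

Only values whose free variables are wires are ever substituted, because reduction does not go under $\lambda$. We can now prove the theorem of [7].

**Theorem 7 (Soundness).** *Suppose $(Q_1,m_1)\to(Q_2,m_2)$. For every derivation $\pi_1$ of $\vdash(Q_1,m_1):A$, there is a derivation $\pi_2$ of $\vdash(Q_2,m_2):A$ with $[\![\pi_2]\!]=[\![\pi_1]\!]$.*

*Proof.* We use induction on the derivation of the reduction step, proving also that $\mathrm{in}(Q_2)=\mathrm{in}(Q_1)$.

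*Rules (d).* Write $[\![G]\!]$ and $\beta_i^w$ for the maps of Section 3.1 acting on the indicated wires. By (3),

$$[\![G\,Q,m]\!]=[\![Q,m]\!]\cdot[\![G]\!],\qquad[\![\mathrm{meas}\ w\ Q\ Q',[m,m']]\!]=[\![Q,m]\!]\cdot\beta^w_1+[\![Q',m']\!]\cdot\beta^w_2.$$

Apply the induction hypothesis to each subconfiguration that moves. Its inputs are preserved, so the whole channel stays valid with the same inputs.

In all other cases $Q_1=\epsilon(W)$, and $\pi_1$ is a derivation of $W\vdash m_1:A$, which we take normal. Since $m_1$ is not a value, $\pi_1$ ends with the head rule followed by derelictions only. We may drop these derelictions. Indeed, once $\pi_2$ is found for the shorter derivation, we put them back at each of its leaves. By (2) and (3), this applies $\mathrm{der}$ equally often to the entries on both sides. So assume that $\pi_1$ ends with the head rule. Below, $v$ and $v'$ are the single entries denoted by $V$ and $V'$.

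*Rules (a.1)–(a.3).* By Lemma 5, the abstraction, the pair or the boolean is typed by its head rule. So $[\![\pi_1]\!]$ is, respectively,

$$[\![N]\!](x\mapsto v),\qquad[\![N]\!](x\mapsto v,\,y\mapsto v'),\qquad[\![N_b]\!].$$

For the first, apply Lemma 6 once, and for the second, twice. For the third, take the subderivation of $N_b$. Its context is $W$, since $b$ uses no wire.

*Rule (b.1).* By Lemma 5, $\mathrm{box}_P$ is typed by its axiom and $v={!f}$ for some $f$. Thus $[\![\pi_1]\!]={!!f}$. Derelict $V$ and apply it to $p$, typed by head rules. This gives a derivation for $Vp$ that denotes $f(\gamma_p)$. Concluding with (chan) gives a derivation $\pi_2$ that denotes $!!f$.

*Rule (b.2).* By Lemma 5, $\mathrm{unbox}\,(p,Q,u)$ is typed as an application of the axiom for unbox to an instance of (chan) followed by (der). It therefore contains a derivation $\tau$ of $\vdash(Q,u):A$, and denotes the map $f$ with $f(\gamma_p)=[\![\tau]\!]$.

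By Lemma 5 again, the argument $V=\sigma p$ is typed by head rules only. So $\sigma$ is a bijection $\mathrm{FV}(p)\to W$, and $v=\gamma_{\sigma p}$. By (2), $[\![\pi_1]\!]=f(\gamma_{\sigma p})$ is $[\![\tau]\!]$ with its input factors relabelled by $\sigma$. Take for $\pi_2$ the derivation $\tau$ renamed by $\sigma$. It has this same interpretation, as names serve only to label tensor factors.

*Rule (b.3).* The derivation $\pi_1$ ends with (chan). Apply the induction hypothesis to its premise, then apply (chan) again. The inputs of the channel and the map $f$ are unchanged.

*Rule (c).* Let $\tau$ be the premise of $\pi_1$ at the hole. It derives $\mathrm{FV}(M)\vdash M:B$ for some $B$. Let $\tau'$ be any derivation of type $B$ whose context is a set of wires disjoint from $W'$. Write $C[\tau']$ for $\pi_1$ with $\tau'$ in place of $\tau$. There is a natural map $k$ of stage $q^{W'}$, independent of $\tau'$, such that

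$$[\![C[\tau']]\!]=\sum_{a\in[\![\tau']\!]}k(a).$$

When the hole is the first premise, this is the outer sum of the corresponding clause. For $V[-]$ and $\langle V,[-]\rangle$, the outer sum has one term by Lemma 5, and $k(a)$ is $v(a)$ or $v\otimes a$.

The induction hypothesis gives derivations $\tau_\ell$ of $W_\ell\vdash m_\ell:B$ with $[\![\tau]\!]=\sum_\ell[\![\tau_\ell]\!]\cdot d_\ell$, where the $d_\ell$ are the path maps of $Q$. The channel $\mathrm{extend}(Q,W')$ is valid, has inputs $W$, and has path maps $1\otimes d_\ell$. Let $\pi_2$ consist of the derivations $C[\tau_\ell]$. By (3) and (2),

$$[\![\pi_2]\!]=\sum_\ell\sum_{a\in[\![\tau_\ell]\!]}k(a)\cdot(1\otimes d_\ell)=\sum_\ell\sum_{a\in[\![\tau_\ell]\!]}k(a\cdot d_\ell)=\sum_{a\in[\![\tau]\!]}k(a)=[\![\pi_1]\!].\qquad∎$$

## 4 Conclusion

In this paper, we have proved the soundness theorem for Proto-Quipper-L by computing with lists of generalized elements. A measurement concatenates two lists and a gate restricts their entries. Evaluation contexts commute with both operations, and the rest is substitution.

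The proof also shows that the monad does not depend on the concrete category of diagrams. Products in the base category suffice to define it, so every model of Rios and Selinger that interprets the gates and the two measurement branches is a sound model of Proto-Quipper-L.
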